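\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathfrak{F}^1_{\V}(r,\lambda)}
\newcommand{\EE}{\mathfrak{E}_{\V}(r,\lambda)}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\\}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\title{Regular homotopy types of immersions with local Lipschitz representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study closed submanifolds of $\R^{m+k}$ of bounded volume which are $\lambda$-Lipschitz graphs at a fixed scale. For large $\lambda$ they can have infinitely many regular homotopy types. For every codimension $k\geq 6$ other than $7$ and $9$ we find the exact dimension at which this begins, leaving aside $m=4$. For odd $k\geq7$ we do the same for isotopy types. The examples come from Pontryagin classes of topological Euclidean bundles. If the graphs are taken over the tangent spaces, compactness and finiteness hold for all $m$, $k$ and $\lambda$.
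\end{abstract}

\section{Introduction}

J.~Langer proved in \cite{La} that closed surfaces in $\R^3$ with bounded area and with second fundamental form bounded in $L^p$, $p>2$, form a compact family. After translations and reparametrizations, every sequence has a subsequence converging in $C^1$. P.~Breuning \cite{Br1} extended this to immersions $M^m\to\R^{m+k}$ and $p>m$.

These theorems control both the manifold and its position in space. Say that immersions $f:M\to\R^n$ and $f':M'\to\R^n$ have the same \emph{regular homotopy type} if $f'\circ\phi$ is regularly homotopic to $f$ for some diffeomorphism $\phi$. Define the \emph{isotopy type} of an embedding in the same way. Then $C^1$-compactness leaves only finitely many regular homotopy types. Finiteness of isotopy types under bounds on curvature energies is proved in \cite{KSM}.

Langer's argument rests on writing the immersion locally as a graph of bounded slope over a ball of fixed radius. In \cite{Br2} Breuning took this property as the hypothesis. Let $\FF$ be the set of immersions of volume at most $\V$ which, near each point, are graphs of slope at most $\lambda$ over a ball of radius $r$ in some $m$-plane (see Section 2 for the definitions). He proved compactness of this set for $k=1$, and for any $k$ if $\lambda\leq\frac14$. His proof projects the immersions onto each other along an averaged normal. They become sections of one tubular neighborhood, so the number of regular homotopy types is again finite. At the end of \cite{Br2} he asks how large $\lambda$ may be, asks for counterexamples beyond the optimal bound, and suggests two ways to extend the averaged normal.

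We show that finiteness fails for large $\lambda$. It fails even in the set $\EE\subset\FF$ of embeddings whose intrinsic distance is at most $1+\lambda$ times the Euclidean distance.

\begin{theorem}[Failure of finiteness]\label{main}
Let $k\geq6$ be even and $m\geq 2k-1$, or let $k\geq 11$ be odd and $m\geq 2k+1$. Then for suitable $r,\lambda,\V$ there are a closed manifold $M$ and smooth embeddings $f^i:M\to\R^{m+k}$ in $\EE$ whose regular homotopy types are pairwise different.

The $f^i$ are uniformly bi-Lipschitz and converge to a smooth embedding in $W^{1,p}$ for every $p<\infty$. For the smallest value of $m$, the manifold $M$ is the standard sphere.
\end{theorem}

The first case is that of $11$-spheres in $\R^{17}$. Without the graph condition one could produce such a sequence by tying many small knots. The graph condition forbids this, since every piece of size $r$ is unknotted. In our examples the knotting is stored in the passage from one plane to another. The dimensions in Theorem \ref{main} are optimal:

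\begin{theorem}[The range of finiteness]\label{range}
Let $k\geq 6$ and $m\neq4$.
\begin{itemize}
\item[a)] Let $k\neq7,9$. The set $\FF$ contains finitely many regular homotopy types for all $r,\lambda,\V$ if and only if $m<2k-1$ for even $k$, and $m<2k+1$ for odd $k$.
\item[b)] Let $k$ be odd. The set $\EE$ contains finitely many isotopy types for all $r,\lambda,\V$ if and only if $m<2k-3$.
\end{itemize}
\end{theorem}

For Lipschitz hypersurfaces the mean curvature flow exists for a time controlled by the graph representation \cite{EH}. The same holds in higher codimension for small slope \cite{Wa}. For large slope there is a topological obstruction:

\begin{cor}\label{flow}
The maximal existence times of the smooth mean curvature flows starting at the embeddings $f^i$ of Theorem \ref{main} tend to zero.
\end{cor}

The construction also shows that Lipschitz graphs exist in codimensions where characteristic classes exclude immersions.

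\begin{theorem}[Lipschitz graphs without immersions]\label{nonimm}
For every $j\geq6$ there is a closed smooth $4j$-manifold which admits an $(r,\lambda)$-function into $\R^{6j-2}$ for some $r,\lambda$, but no immersion into $\R^{6j-1}$.
\end{theorem}

All of this depends on the freedom to choose the planes. Langer's original definition uses the tangent planes, and we call such immersions \emph{tangential}. For them we answer Breuning's question without restriction on slope, dimension or codimension.

\begin{theorem}[Compactness of tangential immersions]\label{tangential}
Let $f^i:M^i\to\R^{m+k}$ be a sequence in $\FF$. Assume that the $f^i$ are tangential, or that $\lambda<1$. Then, for a subsequence, there are diffeomorphisms $\phi^i:M\to M^i$ such that the maps $f^i\circ\phi^i$ are uniformly Lipschitz, are regularly homotopic to each other, and converge uniformly to an $(r,\lambda)$-function.
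\end{theorem}

The sequence in Theorem \ref{main} does converge uniformly with bounded Lipschitz constants. So it is not a counterexample to the literal statement of the compactness theorem of \cite{Br2} for large $\lambda$, which we do not address for non-tangential immersions with $\lambda\geq1$. It does show that no averaged normal can prove that statement for all $\lambda$ (Remark \ref{nofield}).

The topological input is the discovery of M.~Weiss \cite{We} that topological $\R^k$-bundles can have nonzero Pontryagin classes in degrees where those of vector bundles vanish. We use it in the form supplied by Galatius, Kupers and Randal-Williams \cite{GRW,KRW}. Morlet's theorem turns such a bundle into a family of diffeomorphisms of $\R^k$. The graph of this family is a graph over two different planes, and we cut it off over one plane at one end and over the other plane at the other end. That knotted spheres are governed by the difference between linear and nonlinear normal bundles is classical \cite{Ha2,RS}. What is added here is their realization as Lipschitz graphs with uniform constants. Theorem \ref{tangential} uses transverse fields in the sense of Whitehead \cite{Wd}, together with Breuning's idea of passing to a Hausdorff limit of normal directions.

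\section{Definitions and preliminaries}

We put $n=m+k$. Unless stated otherwise, manifolds are smooth, closed and connected, and immersions and reparametrizations are of class $C^1$. An $m$-plane $E\in G_{n,m}$ is identified with the orthogonal projection $P_E$. The path metric induced by an immersion $f$ is $d_f$.

\medskip\noindent\textbf{Local graph representations}

\begin{defi}[\cite{Br2}]
An immersion $f:M\to\R^n$ is a generalized $(r,\lambda)$-immersion if every $q\in M$ has a plane $E$ with the following property. The $q$-component of $\{y:|P_E(f(y)-f(q))|<r\}$ is mapped by $f-f(q)$ bijectively onto the graph of a $C^1$-function $u:E\cap B_r\to E^\perp$ with $\|Du\|\leq\lambda$.

It is tangential if one can always take $E=Df(T_qM)$. A continuous map is an $(r,\lambda)$-function if the same property holds with $\lambda$-Lipschitz functions $u$.
\end{defi}

Here $\|\cdot\|$ is the Hilbert--Schmidt norm. The set $\FF$ consists of the generalized $(r,\lambda)$-immersions of volume at most $\V$ with $0\in f(M)$. Its subset $\EE$ is defined by $d_f(x,y)\leq(1+\lambda)|f(x)-f(y)|$.

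A path of length less than $r$ starting at $q$ stays in the component above, and segments in $E\cap B_r$ lift to the graph. Hence, with $c_0=(1+\lambda^2)^{-1/2}$,
\begin{equation}\label{secant}
|P_E(f(y)-f(y'))|\geq c_0\,d_f(y,y')\qquad\text{if } d_f(q,y),\,d_f(q,y')<r .
\end{equation}
For embeddings there is a converse.

\begin{lemma}\label{criterion}
Let $\Sigma\subset\R^n$ be a closed submanifold. Suppose that every $q\in\Sigma$ has a plane $E$ with $|P_E(x-x')|\geq c|x-x'|$ for all $x,x'\in\Sigma\cap B_\varrho(q)$. Then the inclusion of $\Sigma$ is a generalized $(c\varrho/2,\sqrt m/c)$-immersion.
\end{lemma}
\begin{pf}
On $\Sigma\cap B_\varrho(q)$ the map $P_E$ is an injective local diffeomorphism with $c^{-1}$-Lipschitz inverse. Segments of length less than $c\varrho/2$ starting at $P_Eq$ lift to $\Sigma$, because the lifts stay in $B_{\varrho/2}(q)$. The lifted ball is open and closed in the preimage of the ball, so it is the required component.
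\end{pf}

The hypothesis of the lemma says that short secants keep a fixed angle from $E^\perp$. Up to a change of $c$ and $\varrho$, it is therefore preserved by a fixed diffeomorphism of the ambient space, on compact sets, and by products with $\R^l$.

\medskip\noindent\textbf{Limits of sequences}

\smallskip\noindent The next lemma is a standard consequence of results in geometric topology; compare \cite{CK,GPW}.

\begin{lemma}\label{limit}
Let $f^i:M^i\to\R^n$ be a sequence in $\FF$ and $d_i=d_{f^i}$. For a subsequence there are a closed topological manifold $X$ with a metric $d$, and homeomorphisms $X\to M^i$, such that under these identifications $d_i\to d$ and $f^i\to f$ uniformly. If $m\neq4$, we can arrange that $X$ is smooth and the identifications are diffeomorphisms.
\end{lemma}
\begin{pf}
The graph representation at $q\in M^i$ gives a $c_0^{-1}$-bi-Lipschitz chart $\psi^i:B_r\to M^i$ whose image contains the ball of radius $r$ around $q$. So balls of radius $\varrho\leq r$ have volume at least a constant times $\varrho^m$. By the theorems of Gromov and Arzel\`a--Ascoli, a subsequence of $(M^i,d_i,f^i)$ converges in the Gromov--Hausdorff sense to some $(X,d,f)$. We may assume that the charts at the points of an $r/2$-net converge to bi-Lipschitz charts $\psi$ covering $X$.

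The maps $\psi^i\circ\psi^{-1}$ are open embeddings, and their distance from the Gromov--Hausdorff approximations tends to zero. In this situation the gluing theorem \cite[Theorem 4.6]{Ka}, which for manifolds rests on \cite{EK}, gives homeomorphisms $X\to M^i$ with the same property.

For $m\geq5$ the smooth structures on $X$ form finitely many concordance classes, and concordant structures are related by arbitrarily small isotopies \cite[Essays I, IV, V]{KS}. We pass to a subsequence within one class. For $m\leq3$ every homeomorphism is a uniform limit of diffeomorphisms \cite{Mu}.
\end{pf}

\noindent\textbf{Pontryagin classes and Stiefel manifolds}

\smallskip\noindent Let $\Top(N)$ be the group of homeomorphisms of $\R^N$ fixing the origin. Fix $j$ and put $d=4j-1$ whenever $d$ denotes a dimension. A map $A:S^d\to\Top(N)$ defines an $\R^N$-bundle over $S^{4j}$. We write $p(A)\in\Q$ for the value of its $j$-th rational Pontryagin class.

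By Novikov's theorem, in the form given in \cite{KS}, these classes are defined for topological bundles, are stable, and extend the usual ones. The number $p(A)$ is additive under sums in $\pi_d$ and under pointwise products. It vanishes on $\pi_d\GL_k$ for $k\leq 2j$: for $k<2j$ the class is zero, and for $k=2j$ it is the square of the Euler class, which lies in $H^{2j}(S^{4j})=0$.

\begin{defi}
A pair $(j,k)$ is admissible if $5\leq k\leq2j$ and $p$ does not vanish on $\pi_{4j-1}\Top(k)$.
\end{defi}

\begin{lemma}\label{admissible}
The pair $(b,2b)$ is admissible for $b\geq3$. The pairs $(b+1,2b)$ and $(b+1,2b+1)$ are admissible for $b\geq5$.
\end{lemma}

This follows from \cite{GRW,KRW}, as we explain in the appendix.

Let $k\leq 2j$, and let $V_N\simeq\GL_{N+k}/\GL_k$ be the space of injective linear maps $\R^N\to\R^{N+k}$. For $k\geq2$ it is simply connected. In the exact sequence
\[
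\pi_d\GL_k\longrightarrow\pi_d\GL_{N+k}\longrightarrow\pi_dV_N\longrightarrow\pi_{d-1}\GL_k
\]
$p$ vanishes on the first group, and the last group is finite because $d-1$ is even. So $p$ extends uniquely to a homomorphism $p:\pi_dV_N\to\Q$. It is unchanged by the stabilization $A\mapsto A\oplus1$. For maps $G,A,\Psi$ from $S^d$ to $\GL_{N+k}$, $V_N$ and $\GL_N$ respectively we have
\begin{equation}\label{product}
p(GA\Psi)=p(G)+p(A)+p(\Psi).
\end{equation}
Indeed, after composing with a self-map of $S^d$ of positive degree, $A$ lifts to $\GL_{N+k}$.

\section{Transversal fields and compactness}

In this section we prove Theorem \ref{tangential}. We identify all $M^i$ with $X$ as topological spaces by Lemma \ref{limit}, and write $B^i$ for $d_i$-balls. We only use the following property: there are $c\in(0,1]$ and \emph{continuous} maps $P^i:M^i\to G_{n,m}$ with
\begin{equation}\label{field}
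|P^i(q)(f^i(y)-f^i(y'))|\geq c\,d_i(y,y')\qquad\text{for } y,y'\in B^i(q,r).
\end{equation}
No modulus of continuity is required.

Under either hypothesis of the theorem, the tangent planes have this property. For tangential immersions it is (\ref{secant}). If $\lambda<1$, put $\alpha=\arctan\lambda<\frac\pi4$. The secants near $q$ make an angle at most $\alpha$ with $E$, and the vectors of $E$ make an angle at most $\alpha$ with the tangent plane at $q$. So (\ref{field}) holds with $c=c_0\cos2\alpha$.

\begin{lemma}\label{smoothfield}
For a subsequence there are $K<\infty$ and $C^1$-maps $\Pi^i:M^i\to G_{n,m}$ with $|D\Pi^i|\leq K$ such that, for all $i,i'$ and all $x\in X$,
\begin{equation}\label{common}
|\Pi^i(x)(f^{i'}(y)-f^{i'}(y'))|\geq\tfrac c2\,d_{i'}(y,y')\qquad\text{for } y,y'\in B^{i'}(x,r/2).
\end{equation}
\end{lemma}
\begin{pf}
The graphs of the $P^i$ are compact subsets of $X\times G_{n,m}$, so a subsequence converges in the Hausdorff distance. Discarding finitely many terms and writing $P=P^1$, we obtain the following. For all $x$ and $i'$ there is $x'$ with $d_{i'}(x,x')<r/4$ and $|P(x)-P^{i'}(x')|<c/4$. Since $f^{i'}$ is $1$-Lipschitz, (\ref{field}) gives (\ref{common}) with $P$ in place of $\Pi^i$ and $\frac34c$ in place of $\frac c2$.

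It remains to approximate the fixed continuous map $P$ within $c/4$. Choose a finite $\delta$-net $\{x_a\}$ in $X$. For large $i$ the functions $\max\{0,2\delta-d_i(\cdot,x_a)\}$ are $1$-Lipschitz on $M^i$, and their sum is at least $\delta/2$. Smoothing and normalizing them gives partitions of unity $\chi_a^i$ with gradients bounded independently of $i$. For small $\delta$ the matrix $\sum_a\chi^i_aP(x_a)$ is uniformly close to $P$. Let $\Pi^i$ be its nearest point in $G_{n,m}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tangential}]
Let $\varepsilon>0$ be small in terms of $c,r,K$ and $X$. Choose $i_1$ such that $|f^i-f^{i_1}|\leq\varepsilon$ and $|d_i-d|\leq\varepsilon$ for $i\geq i_1$. Put $M=M^{i_1}$, $g=f^{i_1}$ and $\Pi=\Pi^{i_1}$.

Fix $x\in M$ and $i\geq i_1$. By (\ref{common}), the map $y\mapsto\Pi(x)(f^i(y)-g(x))$ is an injective local diffeomorphism from $B^i(x,r/2)$ to the plane $\Pi(x)$, with $\frac2c$-Lipschitz inverse. Its value at $x$ has norm at most $\varepsilon$. Lifting the segment from this value to $0$, we find a unique zero $\phi^i(x)$, and $d_i(x,\phi^i(x))\leq2\varepsilon/c$. By the implicit function theorem $\phi^i:M\to M^i$ is of class $C^1$.

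The map $w=f^i\circ\phi^i-g$ satisfies $|w|\leq3\varepsilon/c$ and $\Pi w=0$. Hence $|\Pi\,Dw|=|(D\Pi)w|\leq c/4$ for small $\varepsilon$. For a unit tangent vector $v$ and $0\leq t\leq1$ this gives
\[
\tfrac c4\leq|\Pi\,D(g+tw)v|\leq 1+\tfrac c4 .
\]
So $g+tw$ is a regular homotopy from $g$ to $f^i\circ\phi^i$. Taking $t=1$ and using (\ref{common}) again, we get $c/4\leq|D\phi^i\,v|\leq3/c$. Thus $\phi^i$ is a covering map. It is close to the identity of $X$, hence homotopic to it, and therefore a diffeomorphism.

A subsequence of $f^i\circ\phi^i$ converges uniformly to a map $f$. Given $q\in M$, let $\psi^i:B_r\to M^i$ be the graph chart at $\phi^i(q)$. The maps $(\phi^i)^{-1}\circ\psi^i$ are uniformly bi-Lipschitz. Along a subsequence they converge to an open embedding $\psi$, and $f\circ\psi$ parametrizes a $\lambda$-Lipschitz graph over a limit plane $E$. Since $\psi$ extends continuously to $\overline B_r$, its image is open and closed in $\{|P_E(f-f(q))|<r\}$. So $f$ is an $(r,\lambda)$-function.
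\end{pf}

\section{Finiteness in large codimension}

We use three classical theorems on a closed manifold $M^m$ in $\R^{m+k}$, $k\geq1$.
\begin{itemize}
\item Regular homotopy classes of immersions correspond to homotopy classes of bundle monomorphisms $TM\to\R^n$. There is also a relative version for manifolds with boundary \cite{Hi}.
\item If $m<2k-1$, two immersions are regularly homotopic as soon as their differentials are homotopic through odd maps from the unit tangent bundle to $\R^n\setminus\{0\}$ \cite{HH}.
\item If $m<2k-3$, two embeddings are isotopic as soon as their maps $(x,y)\mapsto f(x)-f(y)$ are homotopic through antisymmetric maps $(M\times M)\setminus\Delta\to\R^n\setminus\{0\}$, where $\Delta$ is the diagonal \cite{Ha1}.
\end{itemize}

\begin{lemma}\label{finite}
Let $m\neq4$ and let $r,\lambda,\V$ be arbitrary.
\begin{itemize}
\item[a)] If $m<2k-1$, or if $k\geq3$ is odd and $m\leq2k$, then $\FF$ contains finitely many regular homotopy types.
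\item[b)] If $m<2k-3$, then $\EE$ contains finitely many isotopy types.
\end{itemize}
\end{lemma}
\begin{pf}
Otherwise there is a sequence $f^i$ of pairwise different types. By Lemma \ref{limit} we may assume that all $f^i$ are defined on one smooth manifold $M$, with $d_i\to d$ and $f^i\to f$ uniformly. Fix a smooth Riemannian metric on $M$.

a) If $k\geq3$ is odd and $m\leq2k$, the groups $\pi_iV_m=\pi_i(\mathrm O/\mathrm O(k))$ are finite for $i\leq m$. By obstruction theory $M$ then has only finitely many regular homotopy classes of immersions, a contradiction.

Now let $m<2k-1$. For unit vectors $v\in T_xM$ put
\[
\delta^i_t(v)=\frac{f^i(\exp_xtv)-f^i(\exp_x(-tv))}{2t}.
\]
Choose $\varrho>0$ such that, for $0<t\leq\varrho$, the two points are distinct and have $d$-distance less than $r/2$. By (\ref{secant}), $\delta^i_t$ has no zero for large $i$. So $Df^i=\delta^i_0$ is homotopic to $\delta^i_\varrho$ through odd maps without zeros. The maps $\delta^i_\varrho$ converge uniformly, and by (\ref{secant}) their limit has no zero. Hence they are all homotopic for large $i$, and the $f^i$ are regularly homotopic. This is a contradiction.

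b) The limit $f$ is injective, since $d(x,y)\leq(1+\lambda)|f(x)-f(y)|$. The complement of an open symmetric tubular neighborhood of $\Delta$ is a compact equivariant deformation retract of $(M\times M)\setminus\Delta$. On it the maps $f^i(x)-f^i(y)$ converge uniformly to a map without zeros. So the $f^i$ are isotopic for large $i$, again a contradiction.
\end{pf}

\section{Graphs over two planes}

In this section $(j,k)$ is admissible, $d=4j-1$ and $a=d-1-k$. Points of $\R^{d-1}$ are written $x=(s,y)\in\R^a\times\R^k$. Our aim is an embedding of $\R^d$ in $\R^{d+k}$ which is knotted, but which consists of two graphs with a large overlap.

\medskip\noindent\textbf{A family of diffeomorphisms}

\smallskip\noindent Let $\mathcal H(N)$ be the group of homeomorphisms of $\R^N$ supported in $[0,1]^N$. It is contracted by the Alexander isotopy $h^\tau(x)=\tau h(x/\tau)$, $h^0=\id$. Let $\mathcal D(N)$ be the group of smooth diffeomorphisms with support in $(0,1)^N$. For $h\in\mathcal H(N)$ and $0<\varepsilon\leq1$ put
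\[
\partial^\varepsilon h(x):\ v\mapsto\varepsilon^{-1}\bigl(h(x+\varepsilon v)-h(x)\bigr).
\]
This is a based map from $S^N=\R^N\cup\{\infty\}$ to $\Top(N)$. For $h\in\mathcal D(N)$ it extends to $\varepsilon=0$ by $Dh$. Thus $Dh$ has a \emph{canonical null-homotopy} in $\Top(N)$: first $\partial^\varepsilon h$ with $\varepsilon$ running from $0$ to $1$, then $\partial^1h^\tau$ with $\tau$ running from $1$ to $0$.

Morlet's theorem states that for $k\geq5$ the resulting map
\begin{equation}\label{morlet}
\mathcal D(k)\longrightarrow\operatorname{hofib}\bigl(\Omega^k\GL_k\to\Omega^k\Top(k)\bigr)
\end{equation}
is a weak homotopy equivalence; see \cite{BL} and \cite[Essay V]{KS}.

Suppose that we are given the following data, all trivial outside a compact subset of $(0,1)^{d-1}$:
\begin{itemize}
\item a diffeomorphism $\theta(s,y)=(s,\theta_s(y))$ in $\mathcal D(d-1)$, with vertical derivative $B=D_y\theta_s:\R^{d-1}\to\GL_k$;
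\item a homotopy $B_\tau$ of maps $\R^{d-1}\to\GL_k$ from $B_0=I$ to $B_1=B$;
\item a smooth isotopy $\gamma_t$ from $\theta$ to the identity, which need not preserve $s$.
\end{itemize}
They define a loop of compactly supported maps $\R^{d-1}\to\GL_{d-1}$ in three pieces: the path $I\oplus B_\tau$, the straight segment from $I\oplus B$ to $D\theta$, and the path $D\gamma_t$. We regard this loop as a map $\Lambda:S^d\to\GL_{d-1}$.

\begin{lemma}\label{data}
The data can be chosen such that $p(\Lambda)\neq0$.
\end{lemma}
\begin{pf}
Choose $\zeta\in\pi_d\Top(k)=\pi_{a+1}\Omega^k\Top(k)$ with $p(\zeta)\neq0$. By (\ref{morlet}) its image under the boundary map is represented by a smooth family $\theta_s\in\mathcal D(k)$, $s\in\R^a$, with support in $(0,1)^a$. By the definition of the boundary map there is a homotopy $B_\tau$ which, followed by the canonical null-homotopy, represents $\pm\zeta$.

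The class of $\theta$ in $\pi_0\mathcal D(d-1)$ depends additively on $\zeta$. This group is the group of homotopy $d$-spheres, which is finite \cite{Ce,KM}. After replacing $\zeta$ by a multiple, the isotopy $\gamma_t$ exists.

We now deform $\Lambda$ in $\Top(d-1)$. The homotopy $\partial^\varepsilon\gamma_t$ replaces the third piece by the path $\partial^\varepsilon\theta$ followed by $\partial^1\gamma_t$. Since $\mathcal H(d-1)$ is contractible, we may then replace $\gamma_t$ by the isotopy $(s,y)\mapsto(s,\theta_s^\tau(y))$. Consider the homeomorphisms
\[
(u,v)\longmapsto\Bigl(u,\ \varepsilon^{-1}\bigl(\theta^\tau_{s+\varepsilon\sigma u}(y+\varepsilon v)-\theta^\tau_s(y)\bigr)\Bigr),\qquad 0\leq\sigma\leq1,
\]
where $(\varepsilon,\tau)$ runs from $(0,1)$ via $(1,1)$ to $(1,0)$. For $\sigma=1$ this is the new third piece. For $\varepsilon=0$ it is the second piece. For $\sigma=0$ it is the product of $\id_{\R^a}$ with the canonical null-homotopy, and for $\tau=0$ it is the identity. Hence $\Lambda$ is homotopic to the stabilization of $\pm\zeta$.
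\end{pf}

\noindent\textbf{The embedding}

\smallskip\noindent We use coordinates $(t,s,y,z)$ on $\R^{d+k}=\R\times\R^a\times\R^k\times\R^k$. Let $\pi_1$ forget $z$, let $\pi_2$ forget $y$, and let
\[
\iota(t,s,y)=(t,s,y,y).
\]
Choose smooth functions $\alpha,\beta:\R\to[0,1]$ such that $\beta$ rises from $0$ to $1$ on $[-2,-1]$ and $\alpha$ rises from $0$ to $1$ on $[1,2]$, both being constant elsewhere. Parametrize the isotopy such that $\gamma_t=\theta$ for $t\leq3$ and $\gamma_t=\id$ for $t\geq4$. With $u=\theta_s(y)-y$ we define
\begin{equation}\label{F}
F(t,s,y)=\begin{cases}\bigl(t,\ s,\ y+\alpha(t)u,\ y+\beta(t)u\bigr)&\text{for } t\leq3,\\[1mm] \iota\bigl(t,\gamma_t(s,y)\bigr)&\text{for } t\geq2.\end{cases}
\end{equation}
The two formulas agree for $2\leq t\leq3$, and $F=\iota$ outside $[-2,4]\times[0,1]^{d-1}$. Moreover
\begin{equation}\label{two}
\pi_1F(t,x)=(t,x)\ \text{ for } t\leq1,\qquad \pi_2F(t,x)=(t,\gamma_t(x))\ \text{ for } t\geq-1 .
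\end{equation}
So $F$ is a smooth embedding. Its image is a graph over one coordinate plane for $t\leq1$, and over another one for $t\geq-1$.

\begin{lemma}\label{class}
The map $DF:S^d\to V_d$ is homotopic to $\iota\circ(1\oplus\Lambda)$.
\end{lemma}
\begin{pf}
For $C\in\GL_k$ and $-2\leq t\leq2$ put
\[
A_t(C)=\begin{pmatrix}I&0\\0&I+\alpha(t)(C-I)\\0&I+\beta(t)(C-I)\end{pmatrix},
\]
where the first column refers to $(t,s)$ and the second to $y$. This matrix is injective, because at each time $\alpha=0$ or $\beta=1$. The path $A_t(C)$ leads from $\iota$ to $\iota\circ(I\oplus C)$, and it is constant for $C=I$.

For $t\leq2$, the matrix $DF$ differs from $A_t(B)$ only in the two lower left blocks, which do not affect injectivity. For $t\geq2$, it differs from $\iota\circ(1\oplus D\gamma_t)$ only by the term $\partial_t\gamma_t$, which does not either. We deform these terms linearly to zero. At $t=2$ this inserts the segment from $I\oplus B$ to $D\theta$. So $DF$ is homotopic to the path $A_t(B)$ followed by the second and third pieces of $\iota\circ(1\oplus\Lambda)$.

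Finally, the square $(\tau,t)\mapsto A_t(B_\tau)$ is constant on the sides $\tau=0$ and $t=-2$. It therefore deforms $A_t(B)$, with fixed end points, into $\iota\circ(I\oplus B_\tau)$, which is the first piece.
\end{pf}

\noindent\textbf{The sequence}

\smallskip\noindent For $i\geq1$ we place a copy of the data, scaled by $1/i$, in each of the $i$ cubes $(\frac{\nu}{i},\frac{\nu+1}i)^{d-1}$, $0\leq\nu<i$. This gives new data $\theta^i,B^i_\tau,\gamma^i_t$ with
\[
[\Lambda^i]=i\,[\Lambda].
\]
Scaling does not change derivatives in $x$, and it decreases derivatives in $t$. So the maps $(t,x)\mapsto(t,\gamma_t^i(x))$ are uniformly bi-Lipschitz. The embeddings $F^i$ given by (\ref{F}) are uniformly Lipschitz and converge uniformly to $\iota$. They differ from $\iota$ on sets of measure at most $6\,i^{2-d}$.

By (\ref{two}), the images of the $F^i$ satisfy the hypothesis of Lemma \ref{criterion} with $\varrho=1$ and with $c$ independent of $i$. We use $\pi_1$ at points with $t\leq0$ and $\pi_2$ at points with $t\geq0$.

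Choose a smooth embedding $g^0:S^d\to\R^{d+k}$, isotopic to the round one, whose intersection with a large ball is a flat disc parametrized by $\iota$. Replacing $\iota$ by $F^i$ on this disc gives embeddings $g^i$.

For $l\geq0$ let $M=S^d\times T^l$ and $m=d+l$. The torus embeds in $\R^{l+1}$ with trivial normal bundle, so there is an open embedding $J:\R^{d+k}\times T^l\to\R^{m+k}$. Put
\begin{equation}\label{fi}
f^i=J\circ(g^i\times\id):M\to\R^{m+k}.
\end{equation}
After a translation, all $f^i(M)$ contain the origin.

\begin{lemma}\label{uniform}
For suitable $r,\lambda,\V$ all $f^i$ lie in $\EE$. They are uniformly bi-Lipschitz, converge uniformly to $f^0$, and agree with $f^0$ outside sets whose measure tends to zero.
\end{lemma}
\begin{pf}
Convergence and the upper Lipschitz bound are inherited from $F^i$, and they bound the volume. By (\ref{two}) there is a uniform lower Lipschitz bound on balls of a fixed size. Since the $f^i$ are embeddings converging uniformly to an embedding, the lower bound holds globally. This also bounds the ratio of intrinsic to Euclidean distance.

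The images of the $g^i$ satisfy the hypothesis of Lemma \ref{criterion} uniformly, since away from the modified region they coincide with $g^0(S^d)$. By the remark following that lemma, so do the images of the $f^i$.
\end{pf}

\section{Failure of finiteness}

We keep the notation of Section 5. The standard framings of $TS^d\oplus\R$ and of the torus identify $TM\oplus\R$ with the trivial bundle $\R^{m+1}$. For an immersion $f:M\to\R^{m+k}$ we put
\[
\omega(f)=p\bigl((Df\oplus1)|_{S^d\times\{\mathrm{pt}\}}\bigr).
\]
This number is invariant under regular homotopy.

For the round sphere, $Dg\oplus1$ is null-homotopic: rotate the additional vector into the radial direction. The map $g^i$ differs from $g^0$ on a disc only, so Lemma \ref{class} gives
\begin{equation}\label{integral}
[Dg^i\oplus1]=\pm\, i\,\iota_*[\Lambda]\qquad\text{in }\pi_dV_{d+1}.
\end{equation}
The map $DJ$ is null-homotopic on $\R^{d+k}\times\{\mathrm{pt}\}$. Hence (\ref{product}) yields
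\begin{equation}\label{omega}
|\omega(f^i)|=i\,|p(\Lambda)|.
\end{equation}
It remains to see that reparametrizations do not affect this number. This is the reason for choosing a torus as the second factor.

\begin{lemma}\label{reparam}
For every diffeomorphism $\psi$ of $M$ we have $|\omega(f\circ\psi)|=|\omega(f)|$.
\end{lemma}
\begin{pf}
Let $\Psi:S^d\to\GL_{m+1}$ be the restriction of $D\psi\oplus1$. Since $\pi_dM=\mathbb Z$, formula (\ref{product}) gives $\omega(f\circ\psi)=\pm\omega(f)+p(\Psi)$. We show that $p(\Psi)=0$.

Reflections of $S^d$ and linear automorphisms of $T^l$ have constant $D\psi\oplus1$. Composing with them, we may assume that $\psi$ acts trivially on $\pi_1$ and $\pi_d$. Let $\tilde\psi$ be a lift to $S^d\times\R^l$ and $Z$ its mapping torus. Then $Z\simeq S^d\times S^1$, and the stable tangent bundle of $Z$ is obtained by clutching with $\Psi$. So $p_j(Z)$ has the value $\pm p(\Psi)$ on $S^d\times S^1$.

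If $l=0$, then $Z$ is closed and its signature and lower Pontryagin classes vanish. The signature theorem gives $p_j(Z)=0$.

If $l\geq1$, identify $S^d\times\R^l$ with $S^m\setminus S^{l-1}$ by $(x,y)\mapsto(x,y)/\sqrt{1+|y|^2}$. Since $\tilde\psi$ commutes with the deck transformations, it moves $y$ by a bounded amount. It therefore extends, by the identity on $S^{l-1}$, to a homeomorphism of $S^m$. So $Z$ is an open subset of a topological $S^m$-bundle $\hat Z$ over the circle. As $H^{4j-1}(S^m)=0$, restriction from $\hat Z$ to the fibre is injective in degree $4j$. Hence $p_j(\hat Z)=0$, and $p_j(Z)=0$ by topological invariance.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Take $j=k/2$ for even $k$ and $j=(k+1)/2$ for odd $k$. By Lemma \ref{admissible} the pair $(j,k)$ is admissible, and $d$ equals $2k-1$ or $2k+1$ respectively. Put $l=m-d$. The embeddings (\ref{fi}) have the stated analytic properties by Lemma \ref{uniform}. Their types are pairwise different by (\ref{omega}) and Lemmas \ref{data} and \ref{reparam}.
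\end{pf}

\begin{rem}\label{nofield}
By the proof of Theorem \ref{tangential}, no subsequence of $f^i$ has continuous fields of planes satisfying (\ref{field}) with fixed constants. So there is no averaged normal that is uniformly transversal to all generalized $(r,\lambda)$-immersions with large $\lambda$, whatever notion of center of mass is used.
\end{rem}

For $k=2j$ the examples remain knotted in one more dimension.

\begin{lemma}\label{stabilize}
Let $k=2j$. If two smooth embeddings $f,g:M\to\R^n$ are isotopic in $\R^{n+1}$, then $\omega(f)=\omega(g)$.
\end{lemma}
\begin{pf}
Let $e$ be the last basis vector of $\R^{n+1}$. An ambient isotopy from $g$ to $f$ carries $e$ to a field $v$ transversal to $f(M)$. Then $\omega(f)$ and $\omega(g)$ are the values of $p$ on the frames $(Df\oplus1,e)$ and $(Df\oplus1,v)$.

Over $S^d\times\{\mathrm{pt}\}$, the fields $e$ and $v$ give sections of the normal $S^k$-bundle of $f(M)$ in $\R^{n+1}$. Their classes in $\pi_d$ of the total space differ by the image of some $\eta\in\pi_{2k-1}S^k$. It suffices to show that $\eta$ has finite order.

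Push the sphere bundle into the simply connected complement $C=S^{n+1}\setminus f(M)$. The section $e$ becomes null-homotopic, since it lies in the upper half-space. The same holds for $v$, by the corresponding fact for $g$. So the meridian $S^k\to C$ extends over the mapping cone of $\eta$. By Alexander duality some class in $H^k(C)$ has the value $1$ on the meridian. Its square is zero, because $C$ is homotopy equivalent to the suspension of $S^n\setminus f(M)$. Hence $\eta$ has Hopf invariant zero, and so it has finite order.
\end{pf}

\begin{pf}[Proof of Theorem \ref{range}]
Part a) follows from Theorem \ref{main} and Lemma \ref{finite} a). In part b), finiteness for $m<2k-3$ is Lemma \ref{finite} b). For $m\geq2k-3$, take the embeddings of Theorem \ref{main} in the even codimension $k-1\geq6$ and regard them as maps into $\R^{m+k}$. They still lie in $\EE$. Their isotopy types are pairwise different by (\ref{omega}) and Lemmas \ref{reparam} and \ref{stabilize}.
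\end{pf}

\begin{pf}[Proof of Corollary \ref{flow}]
White's regularity theorem \cite{Wh} provides $\varepsilon_0>0$ with the following property. If a smooth compact flow on $[0,T]$ has Gaussian density ratios at most $1+\varepsilon_0$ at all points with times in $[T/2,T]$, then its second fundamental form satisfies $|A|^2\leq C/T$ at time $T$. By Huisken's monotonicity formula \cite{Hu}, these ratios are bounded by
\[
\sup\Bigl\{(4\pi s)^{-m/2}\int e^{-|x-x_0|^2/4s}\,d\mu(x)\ :\ x_0\in\R^n,\ T/2\leq s\leq T\Bigr\},
\]
where $\mu$ is the initial area measure.

Suppose that infinitely many of the flows exist beyond a time $T>0$. After decreasing $T$, the supremum is less than $1+\varepsilon_0/2$ for the smooth embedding $f^0$. By Lemma \ref{uniform} the area measures of $f^i$ converge in total variation, so it is less than $1+\varepsilon_0$ for large $i$. At time $T$ these flows therefore have bounded curvature and volume. By \cite{Br1} they then have finitely many regular homotopy types. As the flow is a regular homotopy, this contradicts Theorem \ref{main}.
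\end{pf}

\begin{pf}[Proof of Theorem \ref{nonimm}]
The pair $(j,k)$ with $k=2j-2$ is admissible. Choose $i\geq1$ such that $i[\Lambda]$ lies in the kernel of the stable $J$-homomorphism, whose target is finite. By \cite{MK} there is a closed manifold $N=D^{4j}\cup N_0$ with $N_0$ parallelizable, whose stable tangent bundle is obtained by clutching with the class $\pm i[\Lambda]$ of (\ref{integral}). Then $p_j(N)\neq0$, while the lower Pontryagin classes vanish. The normal bundle of any immersion of $N$ therefore has $p_j\neq0$, so its rank is at least $2j$. Thus $N$ does not immerse in $\R^{6j-1}$.

The framing of $N_0$ gives a monomorphism $TN_0\to\R^{d+k}\times\R=\R^{6j-2}$. By (\ref{integral}), its restriction to $\partial N_0=S^d$ is homotopic to $Dg^i\oplus1$. By Hirsch's theorem there is an immersion of $N_0$ which equals $g^i\times\id$ on a collar $S^d\times[1,2)$.

For $0\leq\tau\leq1$ let $g_\tau$ be constructed like $g^i$, but from the rescaled maps $\tau\theta^i(x/\tau)$ and $\tau\gamma^i_t(x/\tau)$. So $g_0=g^0$ and $g_1=g^i$. The rescaled maps and their inverses are Lipschitz jointly in all variables, including $\tau$. We continue the immersion by $(q,\tau)\mapsto(g_\tau(q),\tau)$ on $S^d\times[0,1]$ and by $g^0\times\id$ on $S^d\times[-1,0]$. Since $g^0$ is isotopic to the round sphere, we can close it up with an immersed disc.

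This defines a continuous map $N\to\R^{6j-2}$. By (\ref{two}), in the modified region it parametrizes a Lipschitz graph over $(t,s,y,\tau)$ for $t<1$, and over $(t,s,z,\tau)$ for $t>-1$. Elsewhere it is an immersion. By compactness it is an $(r,\lambda)$-function for some $r$ and $\lambda$.
\end{pf}

Several cases are left open. Our construction applies to every admissible pair, so the codimensions $5$, $7$ and $9$ would be covered by the corresponding cases of Lemma \ref{admissible}; see \cite{KK} for further work on these classes. For $k\leq3$ the construction gives nothing, since $\mathcal D(k)$ is contractible by theorems of Smale and Hatcher \cite{Hat}. We do not know whether graphs over three or more planes give examples in codimension $3$.

For isotopy types in even codimension $k\geq6$, Lemma \ref{finite} and Theorem \ref{main} leave the two dimensions $2k-3$ and $2k-2$ undecided. For $m=4$ our proof of finiteness lacks the last statement of Lemma \ref{limit}. Finally, the value of $\lambda$ in Theorem \ref{main} is not explicit. By Theorem \ref{tangential} it is at least $1$.

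\appendix
\section{Pontryagin classes on spheres}

Here we deduce Lemma \ref{admissible} from the literature. No originality is claimed for it. Let $b\geq3$, and let $Z$ be the classifying space for oriented topological $\R^{2b}$-bundles. It is simply connected, and its homotopy groups are finitely generated \cite{Ku}. We use the following results.
\begin{itemize}
\item The Euler class $e$ and the classes $p_1,p_2,\ldots$ are algebraically independent in $H^*(Z;\Q)$ \cite{GRW}.
\item The group $\pi_i(B\mathcal D(2b))\otimes\Q$ vanishes for $i<2b-1$. For $2b-1\leq i\leq4b-10$ it is $\Q$ if $i\equiv2b-1\pmod 4$, and zero otherwise \cite[Theorem A]{KRW}.
\item The group $\pi_i(Z,B\mathrm{SO}(2b))$ is finite for $i\leq2b+1$ \cite[Essay V]{KS}. For larger $i$ it equals $\pi_{i-2b-1}B\mathcal D(2b)$, by (\ref{morlet}).
\end{itemize}

\begin{pf}[Proof of Lemma \ref{admissible}]
By the last two statements, $\pi_i(Z,B\mathrm{SO}(2b))\otimes\Q$ vanishes for $i<4b$. It has dimension one for $i=4b$ if $b\geq5$. The rational homotopy of $B\mathrm{SO}(2b)$ is dual to the span of $e,p_1,\ldots,p_{b-1}$.

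Let $j=b$, or let $j=b+1$ and $b\geq5$. In each degree $i\leq4j-4$, the dimension of $\pi_iZ\otimes\Q$ is then at most the number of classes of degree $i$ among $e,p_1,p_2,\ldots$.

Let $\mathcal M$ be the minimal Sullivan model of $Z$, whose generators are dual to $\pi_*Z\otimes\Q$. Choosing cocycles gives a homomorphism $\Q[e,p_1,p_2,\ldots]\to\mathcal M$. It is injective by the first statement, so it is bijective in degrees at most $4j-4$ by counting dimensions.

Suppose that $p_j$ vanishes on $\pi_{4j}Z$. Then its cocycle is decomposable. All generators of $\mathcal M$ have degree at least $4$, so the cocycle is a polynomial in elements of degree at most $4j-4$. It is thus a polynomial in $e,p_1,\ldots,p_{j-1}$, contrary to algebraic independence.

Hence $(j,2b)$ is admissible. Multiplying the fibre by $\R$ shows that $(b+1,2b+1)$ is admissible for $b\geq5$ as well.
\end{pf}

\end{document}
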